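\documentclass[aps,pre,amsmath,amssymb,onecolumn]{revtex4-1}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rR}{\mathrm{R}}

\begin{document}
\title{Exact geometric fluctuation theorem for a spin-boson system at arbitrary driving speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exact fluctuation theorem for the heat pumped through a periodically driven Markovian two-level system. It holds for every driving speed and every number of cycles, and it replaces the entropy production by a bounded line integral along the control loop. We also express the ratio of the probabilities of opposite currents through the geometric phase and its first nonadiabatic correction, with an error bound that is uniform in the speed, the number of cycles, and the current. For the spin-boson pump the logarithm of this ratio decays as the inverse of the current, with a coefficient that does not depend on the speed. The results explain the singular term in the variance reported by Watanabe and Hayakawa and remove a factor-of-two discrepancy in their test of a relation among cumulants.
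\end{abstract}
\maketitle

\section{Introduction}

A small system between two reservoirs carries a fluctuating current, which occasionally flows against the bias. For constant inverse temperatures $\beta_\rL$ and $\beta_\rR$, the distribution $P_\tau(Q)$ of the heat delivered to the right reservoir during a long time $\tau$ obeys the steady fluctuation theorem~\cite{Evans,Gallavotti,Esposito}
\begin{equation}
\frac1\tau\ln\frac{P_\tau(Q)}{P_\tau(-Q)}\simeq(\beta_\rR-\beta_\rL)\frac Q\tau . \label{steady}
\end{equation}
The fluctuation dissipation relation (FDR) and its nonlinear extensions follow from this symmetry.

A current can also be produced without an average bias, by moving control parameters around a loop~\cite{Thouless}. For a slowly driven master equation, this geometric pumping is governed by the Berry-Sinitsyn-Nemenman (BSN) phase~\cite{Sinitsyn}. Ren, H\"anggi, and Li found that the BSN phase breaks the symmetry behind Eq.~\eqref{steady} in a spin-boson system~\cite{Ren}. For one cycle of the same system at a small dimensionless frequency $\eps>0$, Watanabe and Hayakawa~\cite{WH} proposed that the current $J$ satisfies
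\begin{equation}
\ln\frac{P(J)}{P(-J)}=A_1J+A_3J^3+\eps BJ+\cdots . \label{WHft}
\end{equation}
They estimated the coefficients from a simulation, and they postulated a term of unknown origin in the cumulant-generating function.

The closest later result is that of Hino and Hayakawa~\cite{HH}. Within the adiabatic and saddle point approximations, they expressed the leading part of Eq.~\eqref{WHft} by the BSN phase at the saddle point, and they left the nonadiabatic case open. Takahashi \emph{et al.}~\cite{Takahashi} obtained the long-time generating function of a two-state system at any speed from a Riccati equation. Their fluctuation theorem concerns the entropy production and the full time-resolved currents. The adiabatic relations of Riwar and Splettstoesser~\cite{Riwar} involve the energy supplied by the drive, and Wang and Ren~\cite{Wang} interpreted the nonadiabatic part of the generating function as a metric. None of these works controls the ratio in Eq.~\eqref{WHft} at finite speed.

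In this paper, we treat this ratio at every speed. First, we find an exact detailed fluctuation theorem whose exponent is a line integral along parts of the control loop. It bounds the logarithm of the ratio by a length of the loop, for all currents and all speeds. Second, we evaluate the ratio with an error controlled by the single parameter $\eps/(1+|J|)$. This proves the adiabatic formula of Ref.~\cite{HH} for the spin-boson pump, adds the first nonadiabatic term, and shows that the BSN phase also governs large currents when the driving is fast.

The paper is arranged as follows. Section II introduces the model. In Sec.~III, we prove the exact theorem. Section IV has three parts: Sec.~IV A states the uniform asymptotic theorem, Sec.~IV B derives relations among cumulants, and Sec.~IV C applies the theorem to the spin-boson system. Section V contains the discussion and the conclusion. Appendices A and B prove the asymptotic theorem, and Appendix C treats the periodic initial state.

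\section{Model and Method}

We consider a spin with states $m=0,1$ and level spacing $\hbar\omega_0$, weakly coupled to bosonic reservoirs $\nu=\rL,\rR$ with dimensionless linewidth $\Gamma$. The parameters are modulated at angular frequency $\Omega>0$. We write $\theta=\Omega t$ and $\eps=\Omega/(\omega_0\Gamma)$, and we observe $N$ cycles, $0\le\theta\le\Theta:=2\pi N$.

In the Born-Markov approximation the populations decouple from the coherences~\cite{Ren,WH}. The spin absorbs a quantum from reservoir $\nu$ at rate $a_\nu(\theta)$ and emits one into it at rate $b_\nu(\theta)$. In units of $\omega_0\Gamma$,
\begin{equation}
a_\nu=n_\nu,\qquad b_\nu=1+n_\nu,\qquad n_\nu=(e^{\hbar\omega_0/T_\nu}-1)^{-1}. \label{sb}
\end{equation}
The protocol of Ref.~\cite{WH} is
\begin{equation}
T_\rL=T_0+T_A\cos(\theta+\pi/4),\qquad T_\rR=T_0+T_A\sin(\theta+\pi/4),\qquad 0<T_A<T_0. \label{protocol}
\end{equation}
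Our two theorems require only that the four rates be smooth, positive, and $2\pi$-periodic, and that the initial distribution $p=(p_0,p_1)^T$ be positive. They therefore also cover modulated couplings, biased reservoirs, and single-level quantum dots.

Let $q\in\mathbb Z$ be the net number of quanta emitted into the right reservoir, $P(q)$ its distribution, and $J=\eps q/(2\pi N)$ the current. With the counting field $s=i\chi$, the generating function is $Z(s)=\sum_qP(q)e^{sq}=(1,1)\,p^s(\Theta)$, where $p^s(0)=p$ and
\begin{equation}
\eps\,\dot p^s=\begin{pmatrix}-a&b_s\\ a_s&-b\end{pmatrix}p^s,\qquad
a_s=a_\rL+a_\rR e^{-s},\qquad b_s=b_\rL+b_\rR e^{s}. \label{master}
\end{equation}
Here $a=a_\rL+a_\rR$ and $b=b_\rL+b_\rR$. A dot denotes $\partial_\theta$, a prime denotes $\partial_s$, and an overline denotes the average over a cycle. We set
\begin{equation}
k=\frac{a+b}2,\qquad \delta=\frac{b-a}2,\qquad E(s,\theta)=\sqrt{\delta^2+a_sb_s},
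\end{equation}
so that the largest eigenvalue of the matrix in Eq.~\eqref{master} is $E-k$. The dynamical part of the generating function and the BSN phase are
\begin{equation}
\Lambda(s)=\overline{E-k},\qquad V(s)=-\frac14\oint\frac{\delta}{E}\,\dd\ln\frac{b_s}{a_s}. \label{LV}
\end{equation}

Let $\bar\nu$ be the reservoir other than $\nu$. The \emph{conjugate protocol} runs the cycle backward and exchanges the reservoirs:
\begin{equation}
a^*_\nu(\theta)=a_{\bar\nu}(-\theta),\qquad b^*_\nu(\theta)=b_{\bar\nu}(-\theta). \label{conj}
\end{equation}
An asterisk marks quantities for this protocol, started from the same $p$. We call a protocol \emph{mirror symmetric} if it equals its conjugate, in which case $P^*=P$. Protocol \eqref{protocol} is mirror symmetric, because $T_\rL(-\theta)=T_\rR(\theta)$. This symmetry was also used in Refs.~\cite{Yadalam,WH}.

We speak of an \emph{equilibrium start} if $a_\rL=a_\rR$, $b_\rL=b_\rR$, and $p_1/p_0=a/b$ at $\theta=0$. For Eq.~\eqref{protocol}, this means that the spin is initially thermal at the common temperature $T_\rL(0)=T_\rR(0)$.

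\section{Stochastic trajectories}

In this section, we derive the exact fluctuation theorem. Comparing the weights of paired trajectories is the standard method~\cite{Crooks,Seifert}, and rearrangements other than time reversal have been used for time-independent rates~\cite{Barato,Busiello}. The new ingredient is a pairing for which the ratio of the weights is geometric.

\subsection{How to pair the trajectories}

A trajectory $\gamma$ consists of the path $m(\theta)$ and the reservoir responsible for each jump. Its probability density with respect to the jump phases $\theta_j$ is
\begin{equation}
\mathcal P[\gamma]=p_{m(0)}\exp\Big\{-\frac1\eps\int_0^\Theta[(1-m)a+mb]\,\dd\theta\Big\}
\prod_{\rm absorptions}\frac{a_{\nu_j}(\theta_j)}\eps\prod_{\rm emissions}\frac{b_{\nu_j}(\theta_j)}\eps . \label{weight}
\end{equation}

An \emph{excursion} is a maximal interval $[\theta_1,\theta_2]$ on which $m=1$. It has the label $(\nu,\mu)$ if it begins with an absorption from $\nu$ and ends with an emission into $\mu$. If an excursion reaches $\theta=0$ or $\theta=\Theta$, one of its jumps is missing, and we complete its label by the rule $\mu=\bar\nu$. The trajectory $m\equiv1$ receives the label $(\rL,\rR)$.

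We define the trajectory $\gamma^*$ by transforming every excursion according to
\begin{equation}
[\theta_1,\theta_2],\ (\nu,\mu)\quad\longmapsto\quad[\Theta-\theta_2,\Theta-\theta_1],\ (\bar\nu,\bar\mu). \label{map}
\end{equation}
Trajectories without jumps are left unchanged. The map respects the completion rule, is its own inverse, and preserves the Lebesgue measure of the jump phases.

The map also reverses the heat. An excursion with both jumps contributes $\mathbf 1_{\mu=\rR}-\mathbf 1_{\nu=\rR}$ to $q$, and this changes sign under Eq.~\eqref{map}. In an excursion with one jump, an emission becomes an absorption from the same reservoir, or conversely. Hence $q[\gamma^*]=-q[\gamma]$.

\subsection{The exact fluctuation theorem}

Let us introduce
\begin{equation}
\phi_{\nu\mu}(\theta)=\ln\frac{p_1b_\mu(\theta)}{p_0a_\nu(\theta)},\qquad
G[\gamma]=\sum_{\rm excursions}\int_{\theta_1}^{\theta_2}\dd\phi_{\nu\mu}
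+m(0)\,\phi_{\rm first}(0)-m(\Theta)\,\phi_{\rm last}(0), \label{G}
\end{equation}
where ``first'' and ``last'' stand for the labels of the first and last excursions. The functional $G$ does not contain $\eps$. It depends only on which arcs of the control loop the excursions cover, and on their labels. We also define
\begin{equation}
\ell_\pm=\int_0^{2\pi}\max\Big\{0,\ \max_{\nu,\mu}\big(\pm\dot\phi_{\nu\mu}\big)\Big\}\,\dd\theta,\qquad
\ell_0=2\max_\nu|\phi_{\nu\bar\nu}(0)| .
\end{equation}
The lengths $\ell_\pm$ do not depend on how the oriented loop is parametrized. For an equilibrium start, $\ell_0=0$ and the last two terms of Eq.~\eqref{G} vanish.

\medskip
\noindent\textbf{Theorem 1.} \emph{For every $\eps>0$ and $N\ge1$, the joint laws of $q$ and $G$ in the two protocols satisfy}
\begin{equation}
P(q,G)=e^{G}\,P^*(-q,-G). \label{dft}
\end{equation}
\emph{Consequently $\langle e^{-G}\rangle=1$ and, for every integer $q$,}
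\begin{equation}
\frac{P^*(-q)}{P(q)}=\langle e^{-G}\rangle_q,\qquad
-N\ell_--\ell_0\le\ln\frac{P(q)}{P^*(-q)}\le N\ell_++\ell_0 , \label{bound}
\end{equation}
\emph{where $\langle\cdot\rangle_q$ is the average conditioned on $q$.}

\medskip
\noindent\emph{Proof.} We compare $\mathcal P[\gamma]$ with $\mathcal P^*[\gamma^*]$. The powers of $\eps$ agree. The exponentials in Eq.~\eqref{weight} also agree, because the path and the total rates $a,b$ are reversed together. We write $p_{m(0)}=p_0(p_1/p_0)^{m(0)}$ and attach the second factor to the excursion that contains $\theta=0$, if there is one. By Eq.~\eqref{conj},
\[
a^*_{\bar\nu}(\Theta-\theta_2)=a_\nu(\theta_2),\qquad b^*_{\bar\mu}(\Theta-\theta_1)=b_\mu(\theta_1).
\]
An excursion with two jumps therefore contributes
\begin{equation}
\frac{a_\nu(\theta_1)\,b_\mu(\theta_2)}{a_\nu(\theta_2)\,b_\mu(\theta_1)}=e^{\phi_{\nu\mu}(\theta_2)-\phi_{\nu\mu}(\theta_1)} \label{factor}
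\end{equation}
to the ratio of the weights. An excursion $[0,\theta_2]$ with one jump contributes $p_1b_\mu(\theta_2)/[p_0a_\nu(\theta_2)]=e^{\phi_{\nu\mu}(\theta_2)}$. Likewise, an excursion $[\theta_1,\Theta]$ with one jump contributes $e^{-\phi_{\nu\mu}(\theta_1)}$. For a trajectory without jumps, the ratio is one and $G=0$. Since $\phi_{\nu\mu}(\Theta)=\phi_{\nu\mu}(0)$, we obtain in all cases
\begin{equation}
\mathcal P[\gamma]=e^{G[\gamma]}\,\mathcal P^*[\gamma^*]. \label{path}
\end{equation}
The same identity for the conjugate protocol gives $G^*[\gamma^*]=-G[\gamma]$. Integrating Eq.~\eqref{path} at fixed $(q,G)$, or at fixed $q$, yields the stated equalities. The excursions are disjoint, so the sum in Eq.~\eqref{G} lies between $-N\ell_-$ and $N\ell_+$. This gives the inequalities. \hfill$\square$

\medskip
Equation \eqref{dft} differs from the Crooks relation~\cite{Crooks,Takahashi}. There, every absorption is compared with an emission. The exponent is the entropy production, which is unbounded and has a mean of order $N/\eps$ under Eq.~\eqref{protocol}. In Eq.~\eqref{factor}, each rate is compared with the same rate at the other end of the excursion, so only the motion of the parameters contributes.

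\subsection{Application to the spin-boson system}

Under Eq.~\eqref{protocol}, each $n_\nu$ goes once from $n_{\min}$ to $n_{\max}$ and back in a cycle. Bounding the maximum in $\ell_\pm$ by a sum over the four rates gives
\[
\ell_\pm\le2\ln\frac{n_{\max}(1+n_{\max})}{n_{\min}(1+n_{\min})} .
\]
For an equilibrium start we obtain
\begin{equation}
\Big|\ln\frac{P(q)}{P(-q)}\Big|\le4N\ln\frac{\sinh\{\hbar\omega_0/[2(T_0-T_A)]\}}{\sinh\{\hbar\omega_0/[2(T_0+T_A)]\}}
\qquad\text{for all $q$ and all $\eps$.} \label{sbbound}
\end{equation}
Thus no nonzero polynomial truncation of Eq.~\eqref{WHft} can hold for all currents.

Theorem 1 extends to a ladder of states $m=0,\dots,2S$ with jumps between neighbors. For each $j\ge1$, we apply Eq.~\eqref{map} to the maximal intervals on which $m\ge j$. Every jump belongs to exactly one $j$, and $p_m=p_0\prod_{j\le m}(p_j/p_{j-1})$. The proof is therefore unchanged, and $G$, $\ell_\pm$, and $\ell_0$ become sums over $j$. For a spin $S$ whose rates on each step are a constant multiple of Eq.~\eqref{sb}, the bound \eqref{sbbound} is multiplied by $2S$.

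\section{Theory of the geometric current distribution}

We now return to two levels and evaluate the ratio that Theorem 1 bounds.

\subsection{General formulation}

We write $f\asymp g$ if $|f/g|$ lies between two positive constants. These constants, the positive constants $c$ and $C$, and those implied by $O(\cdot)$ depend only on the four rate functions and on $p$. They do not depend on $\eps$, $N$, $q$, or $s$.

For real $s$, put $D=a_\rL b_\rR e^s+a_\rR b_\rL e^{-s}$. Then $E^2-D$ is positive and independent of $s$, while $D''=D$ and $|D'|\le D$. It follows that
\begin{equation}
\frac{D}{4E}\le E''=\frac D{2E}-\frac{D'^2}{4E^3}\le\frac D{2E},\qquad\text{and hence}\qquad\Lambda''(s)\asymp\cosh\frac s2 . \label{convex}
\end{equation}
The saddle point equation $\Lambda'(s_J)=J$ therefore has a unique real solution for every $J$, and $\cosh(s_J/2)\asymp1+|J|$. The small parameter of the theory is
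\begin{equation}
\eta:=\frac{\eps}{\cosh(s_J/2)}\asymp\frac{\eps}{1+|J|}.
\end{equation}
It compares the driving frequency with the rate at which the spin must jump to carry the current $J$.

The ends of the observation interval enter through the factors
\begin{equation}
Y_+(s)=\frac12\Big[1+\frac{\delta(p_0-p_1)+b_sp_1+a_sp_0}{E}\Big]_{\theta=0},\qquad
Y_-(s)=\frac12\Big[1+\frac{\delta(p_0-p_1)+e^{-s}b_sp_1+e^{s}a_sp_0}{E}\Big]_{\theta=0}. \label{Ypm}
\end{equation}
For an equilibrium start, $p_0-p_1=\delta/k$, and the last two terms of each numerator add up to $a_sb_s/k$. Both factors then equal
\begin{equation}
Y(s)=\frac12\Big[1+\frac{E(s,0)}{k(0)}\Big]=\frac12\Big[1+\sqrt{1+4p_0p_1\sinh^2(s/2)}\Big]. \label{Y}
\end{equation}

\medskip
\noindent\textbf{Theorem 2.} \emph{For all $\eps>0$, $N\ge1$, and $q\in\mathbb Z$,}
\begin{equation}
\ln\frac{P(q)}{P^*(-q)}=2NV(s_J)+\ln\frac{Y_+(s_J)}{Y_-(s_J)}+O(\eta+N\eta^2). \label{main1}
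\end{equation}
\emph{For an equilibrium start, the sharper relation}
\begin{equation}
\ln\frac{P(q)}{P^*(-q)}=2NV(s_J)+\eps W(s_J)+O\Big(\frac{N\eps^2}{(1+|J|)^2}\Big),\qquad
W=-\frac1{2\pi Y^2}\Big(\frac{Y^2V'}{\Lambda''}\Big)' \label{main2}
\end{equation}
\emph{holds, and $W(s_J)=O((1+|J|)^{-2})$.}

\medskip
The proof is given in Appendices A and B. For small $\eta$, it uses a saddle point analysis that is uniform in the counting field. All other values of $\eta$ are covered by Theorem 1.

For $N=1$ and a mirror symmetric protocol, the term $2V(s_J)$ is the adiabatic formula of Ref.~\cite{HH}. Equation \eqref{main1} shows that a general initial state adds a term of the same order. The simulation of Ref.~\cite{WH} starts from the periodic state. For mirror symmetric protocols this changes Eq.~\eqref{main2} only by $O(\eps^2)$, as shown in Appendix C.

\subsection{Nonequilibrium relations among cumulants}

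In this subsection, we take one cycle of a mirror symmetric protocol with small $\eps$, and an equilibrium or periodic start. Then $\Lambda$ is even and $V$ is odd. Let $\Lambda_j$ and $V_j$ be their $j$th derivatives at $s=0$. Lemma 1 of Appendix A gives, in a complex neighborhood of $s=0$,
\begin{equation}
\ln Z(s)=\frac{2\pi}\eps\Lambda(s)+V(s)+\ln Y(s)+O(\eps),\qquad \ln\frac{Z(s)}{Z(-s)}=2V(s)+O(\eps^2). \label{cgf}
\end{equation}
Reversing the direction of the cycle changes the sign of $V$ but leaves $Y$ unchanged. Thus $\ln Y$ is the term $\overline{v^\chi_{\rm ex}}$ that was postulated in Ref.~\cite{WH} to reproduce a cusp of the variance at $\Omega=0$.

Differentiating Eq.~\eqref{cgf}, we find $\langle J\rangle=G_{11}\eps+O(\eps^3)$ and $\langle J^2\rangle_c=\eps[G_{20}+G_{21}\eps+O(\eps^2)]$, with
\begin{equation}
G_{11}=\frac{V_1}{2\pi},\qquad G_{20}=\frac{\Lambda_2}{2\pi},\qquad G_{21}=\frac{p_0p_1}{8\pi^2}. \label{Gs}
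\end{equation}
The coefficient $G_{21}$ of the cusp comes from $(\ln Y)''(0)=p_0p_1/2$, which is the limiting variance of $[m(\Theta)-m(0)]/2$. The cusp therefore reflects the energy stored in the spin at the two ends of the measurement, and the term is present even when $T_A=0$.

Inserting $s_J=J/\Lambda_2-\Lambda_4J^3/(6\Lambda_2^4)+O(|J|^5)$ into Eq.~\eqref{main2} proves Eq.~\eqref{WHft}, with the remainder $O(|J|^5+\eps|J|^3+\eps^2)$ and the coefficients
\begin{equation}
A_1=\frac{2G_{11}}{G_{20}},\qquad A_3=\frac{V_3\Lambda_2-V_1\Lambda_4}{3\Lambda_2^4},\qquad
B=-\frac{2G_{11}G_{21}}{G_{20}^2}-3A_3G_{20}. \label{coef}
\end{equation}
The first equality is the FDR of Ref.~\cite{WH}. For $A_1\ne0$, the last one is equivalent to the second relation of that work,
\begin{equation}
G_{21}=-\frac2{A_1^3}\big(A_1BG_{11}+6A_3G_{11}^2\big). \label{second}
\end{equation}
In the numerical test of Ref.~\cite{WH}, the right-hand side of Eq.~\eqref{second} came out twice as large as the left-hand side. That test used $B=-4G_{11}G_{21}/G_{20}^2$, which makes the first term on the right equal to $2G_{21}$. With $B$ from Eq.~\eqref{coef}, the relation holds identically.

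\subsection{Application to the spin-boson system}

For the rates \eqref{sb}, we have $\delta=1$ and $\dd a_s\wedge\dd b_s=2\sinh s\;\dd n_\rL\wedge\dd n_\rR$. Protocol \eqref{protocol} runs counterclockwise around a region $\mathcal S$ of the $(n_\rL,n_\rR)$ plane. Stokes' theorem turns Eq.~\eqref{LV} into the integral of the curvature known from Ref.~\cite{Ren}:
\begin{equation}
2V(s)=\sinh s\iint_{\mathcal S}\frac{\dd n_\rL\,\dd n_\rR}
{\big[(1+n_\rL+n_\rR)^2+n_\rL(1+n_\rR)(e^s-1)+n_\rR(1+n_\rL)(e^{-s}-1)\big]^{3/2}} . \label{Vsb}
\end{equation}
For an equilibrium start, $N^{-1}\ln[P(q)/P(-q)]-2V(s_J)$ tends to zero as $\eps\to0$, uniformly in $q$ and $N$. The function $2V(s_J)$ is positive for $J>0$ and vanishes both at $J=0$ and as $J\to\infty$. In the slow limit, the preference for the pumping direction is therefore strongest at a finite current.

Let us turn to large currents at an arbitrary speed. Put $X=n_\rL(1+n_\rR)$. As $s\to\infty$, up to relative errors $O(e^{-s})$,
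\[
\Lambda'(s)\simeq\frac12e^{s/2}\,\overline{\sqrt X},\qquad 2V(s)\simeq\frac12e^{-s/2}\iint_{\mathcal S}X^{-3/2}\,\dd n_\rL\,\dd n_\rR .
\]
For an equilibrium start, Eq.~\eqref{main2} then gives, for all $\eps$, all $N$, and $|J|\ge1$,
\begin{equation}
\frac1N\ln\frac{P(q)}{P(-q)}=\frac\kappa J+O\Big(\frac{1+\eps^2}{J^2}\Big),\qquad
\kappa=\frac14\,\overline{\sqrt X}\iint_{\mathcal S}\frac{\dd n_\rL\,\dd n_\rR}{X^{3/2}}>0 . \label{tail}
\end{equation}
The coefficient $\kappa$ does not depend on $\eps$. The reason is that a spin carrying a large current jumps so often that any fixed modulation is slow by comparison.

The left-hand side of Eq.~\eqref{tail} is positive for large $J$ and tends to zero, so it is not proportional to $J$. Hence no choice of an effective affinity restores Eq.~\eqref{steady}, at any driving speed. Because the error is uniform in $N$, this remains true in the long-time limit.

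\section{Discussion and Conclusion}

We comment on the scope of these results.

(i) The theorems are statements about the master equation \eqref{master}. Its microscopic derivation requires $\Omega$ to be small compared with $\omega_0$ and with the inverse correlation time of the reservoirs. At weak coupling this still allows large $\eps$.

(ii) For biased protocols, the adiabatic relation of Ref.~\cite{HH} assumes a linear symmetry $I(J)-I(-J)=-\mathcal AJ$ of the Legendre transform $I$ of $\Lambda$. The proposed affinity is the logarithm of the ratio of $\overline{n_\rR(1+n_\rL)}$ and $\overline{n_\rL(1+n_\rR)}$, and it was supported numerically. This symmetry is not exact. For $n_\rR=n$ and $n_\rL=n+\xi\cos\theta$, the proposed affinity vanishes, whereas
\[
\lim_{s\to\infty}\frac{\Lambda(s)}{\Lambda(-s)}=\frac{\overline{\sqrt{n_\rL(1+n_\rR)}}}{\overline{\sqrt{n_\rR(1+n_\rL)}}}
=1-\frac{\xi^2}{16}\Big[\frac1{n^2}-\frac1{(1+n)^2}\Big]+O(\xi^4).
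\]
Thus neither $\Lambda$ nor $I$ is even for small $\xi\ne0$. Our theorems need no such assumption, because the dynamical part cancels between a protocol and its conjugate.

(iii) The bounds of Theorem 1 are explicit, but we have not computed the constants in the error terms of Theorem 2. They may become large when a rate approaches zero.

(iv) The pairing \eqref{map} uses the fact that successive crossings of a given step alternate in direction. This fails for networks with cycles of three or more states, and we do not know whether a bounded geometric exponent exists for them.

In conclusion, the heat pumped through a two-level system obeys an exact fluctuation theorem whose exponent is a bounded line integral along the control loop. The resulting ratio of probabilities is given by the BSN phase and explicit corrections whenever the driving is slow or the current is large. For the spin-boson pump, this determines the coefficients of the geometric fluctuation theorem, explains the singular term in the variance, and yields the speed-independent tail \eqref{tail}.

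\appendix

\section{Uniform estimates of the generating function}

In this appendix, we estimate $Z_+(s):=Z(s)$ and $Z_-(s):=Z^*(-s)=\sum_qP^*(-q)e^{sq}$. Fix a real number $s_c$, and set $\varpi=\cosh(s_c/2)$ and $\eta=\eps/\varpi$. The Riccati method and the parity of the successive orders in $\eps$ appear in Ref.~\cite{Takahashi}. Here we need, in addition, the boundary terms and remainders that are uniform in $s_c$ and $N$.

\medskip
\noindent\textbf{Lemma 1.} \emph{There are $\rho,\eta_0>0$ such that, on the complex disk $|s-s_c|\le\rho$, we have $\Lambda=O(\varpi)$, $V=O(1/\varpi)$, and $\ln(Y_\pm/\varpi)=O(1)$. If $\eta\le\eta_0$, then on this disk}
\begin{equation}
\ln Z_\pm=\frac{2\pi N}\eps\Lambda\pm NV+\ln Y_\pm+\mathcal R_\pm,\qquad
\mathcal R_\pm=O(N\eta),\qquad \mathcal R_+-\mathcal R_-=O(\eta+N\eta^2). \label{lem1}
\end{equation}
\emph{All terms are analytic, and they are real for real $s$. For an equilibrium start, $\mathcal R_+-\mathcal R_-=O(N\eta^2)$.}

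\medskip
\noindent\emph{Proof. Step 1: symmetric form.} Let $w=\sqrt{a_sb_s}$, $g=\frac14\ln(b_s/a_s)$, and $\delta_\pm=\delta\mp\eps\dot g$. Let $U_\pm$ be the propagator over $[0,\Theta]$ of
\begin{equation}
\eps\dot\psi=(-k+\delta_\pm\sigma_z+w\sigma_x)\psi, \label{sym}
\end{equation}
where $\sigma_z=\mathrm{diag}(1,-1)$ and $\sigma_x$ are Pauli matrices. The substitution $p^s=e^{g\sigma_z}\psi$ turns Eq.~\eqref{master} into Eq.~\eqref{sym} with the upper sign.

For the conjugate protocol at $-s$, the off-diagonal elements are $e^{-s}b_s(-\theta)$ and $e^sa_s(-\theta)$. Thus $w(\theta)$ is replaced by $w(-\theta)$, and $g(\theta)$ by $g(-\theta)-s/2$. The resulting generator is that of Eq.~\eqref{sym} with the lower sign, run backward. Since it is a symmetric matrix, its propagator is $U_-^T$. Therefore $Z_\pm=l_\pm^TU_\pm r_\pm$, where, at $\theta=0$,
\[
l_+=\begin{pmatrix}e^{g}\\e^{-g}\end{pmatrix},\quad r_+=\begin{pmatrix}p_0e^{-g}\\p_1e^{g}\end{pmatrix},\quad
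l_-=\begin{pmatrix}p_0e^{s/2-g}\\p_1e^{g-s/2}\end{pmatrix},\quad r_-=\begin{pmatrix}e^{g-s/2}\\e^{s/2-g}\end{pmatrix}.
\]
For an equilibrium start, $e^{4g}=e^sp_0/p_1$ at $\theta=0$, so that $l_-\propto l_+$ and $r_-\propto r_+$. Since $l_\pm^Tr_\pm=1$, we may then use $l_+$ and $r_+$ for both signs.

\smallskip
\noindent\emph{Step 2: elementary bounds.} On the disk, $a_s/a_{s_c}$ and $b_s/b_{s_c}$ are $1+O(\rho)$, and each $\theta$ derivative of $\ln a_s$ and $\ln b_s$ is $O(1)$. For small $\rho$, it follows that $w\asymp\varpi$ and $e^{4g}\asymp e^s$. The four boundary vectors have norms $\asymp\varpi^{1/2}$, and their components have arguments $O(\rho)$. Define
\[
E_\pm=\sqrt{\delta_\pm^2+w^2},\qquad \vartheta_\pm=\frac\pi2-\arctan\frac{\delta_\pm}w,\qquad f_\pm=\frac{\dot\vartheta_\pm}2,
\]
and let $\vartheta$ be the value of $\vartheta_\pm$ at $\eps=0$. The ratio $\delta/w$ lies within $O(\rho)$ of a bounded real number. The difference $(\delta_\pm-\delta)/w$ and its $\theta$ derivatives are $O(\eta)$. For small $\rho$ and $\eta_0$, we conclude that
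\begin{equation}
\mathrm{Re}\,E_\pm\ge c\varpi,\qquad \frac{E_\pm}E=1+O(\eta),\qquad \vartheta_\pm-\vartheta=O(\eta),\qquad f_\pm,\dot f_\pm=O(1),\qquad f_+-f_-=O(\eta). \label{elem}
\end{equation}
Also $E\asymp\varpi$, which gives the bounds on $\Lambda$ and $V$.

We omit the index $\pm$ on $l$, $r$, and the quantities introduced next. The eigenvectors of the matrix in Eq.~\eqref{sym} are
\[
e_1=\big(\cos\tfrac{\vartheta_\pm}2,\ \sin\tfrac{\vartheta_\pm}2\big)^T,\qquad e_2=\big(-\sin\tfrac{\vartheta_\pm}2,\ \cos\tfrac{\vartheta_\pm}2\big)^T .
\]
Put $l_j=l^Te_j(0)$ and $r_j=r^Te_j(0)$. Both components of $e_1$ are close to positive numbers that are bounded away from zero. Hence $l_1,r_1\asymp\varpi^{1/2}$, with small arguments, and $l_2,r_2=O(\varpi^{1/2})$. From $e_1e_1^T=\frac12[1+(\delta_\pm\sigma_z+w\sigma_x)/E_\pm]$, we see that $l_1r_1=Y_\pm$ at $\eps=0$. This proves the bound on $Y_\pm$, and Eq.~\eqref{elem} gives $l_1r_1=Y_\pm[1+O(\eta)]$.

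\smallskip
\noindent\emph{Step 3: Floquet solutions.} For $\psi=y_1e_1+y_2e_2$, Eq.~\eqref{sym} reads
\[
\dot y_1=\frac{E_\pm-k}\eps\,y_1+f_\pm y_2,\qquad \dot y_2=-\frac{E_\pm+k}\eps\,y_2-f_\pm y_1 .
\]
The ratios $x=y_2/y_1$ and $\tilde x=y_1/y_2$ obey
\begin{equation}
\dot x=-\frac{2E_\pm}\eps x-f_\pm(1+x^2),\qquad \dot{\tilde x}=\frac{2E_\pm}\eps\tilde x+f_\pm(1+\tilde x^2). \label{ric}
\end{equation}
For periodic $\varphi$, the linear equation $\dot z=-2E_\pm z/\eps+\varphi$ has a unique periodic solution, and $\sup|z|\le C\eta\sup|\varphi|$ by Eq.~\eqref{elem}. The same holds with the opposite sign of the linear term, by integrating backward. For small $\eta_0$, contraction on the unit ball therefore gives periodic solutions $x,\tilde x=O(\eta)$ of Eq.~\eqref{ric}, analytic in $s$. The functions $x+\eps f_\pm/(2E_\pm)$ and $\tilde x+\eps f_\pm/(2E_\pm)$ solve these linear equations with $\varphi=O(\eta)$. Thus
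\begin{equation}
x=-\frac{\eps f_\pm}{2E_\pm}+O(\eta^2),\qquad \tilde x=-\frac{\eps f_\pm}{2E_\pm}+O(\eta^2). \label{xs}
\end{equation}
By Eq.~\eqref{elem}, the values of $x$ for the two signs differ by $O(\eta^2)$, and so do those of $\tilde x$.

The solutions that start from $e_1+xe_2$ and $\tilde xe_1+e_2$ are multiplied in each cycle by $e^{\Phi_\pm}$ and $e^{\tilde\Phi_\pm}$, respectively, where
\[
\Phi_\pm=\oint\Big[\frac{E_\pm-k}\eps+f_\pm x\Big]\dd\theta,\qquad \tilde\Phi_\pm=-\oint\Big[\frac{E_\pm+k}\eps+f_\pm\tilde x\Big]\dd\theta .
\]
In particular, $\mathrm{Re}(\Phi_\pm-\tilde\Phi_\pm)\ge c/\eta$. Taylor's formula gives
\[
\frac{E_\pm}\eps=\frac E\eps\mp\frac{\delta\dot g}E+\frac{\eps w^2\dot g^2}{2E^3}+O(\eta^2).
\]
The third term is $O(\eta)$ and is common to both signs. The term $f_\pm x$ is $O(\eta)$, and its two values differ by $O(\eta^2)$. Since $V=-\oint(\delta/E)\,\dd g$, we obtain
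\begin{equation}
\Phi_\pm=\frac{2\pi}\eps\Lambda\pm V+O(\eta),\qquad \Phi_+-\Phi_-=2V+O(\eta^2). \label{Phi}
\end{equation}

\smallskip
\noindent\emph{Step 4: amplitudes.} Expanding $r$ in the two Floquet solutions, we find
\begin{equation}
Z_\pm=e^{N\Phi_\pm}\Big[\frac{(l_1+xl_2)(r_1-\tilde xr_2)}{1-x\tilde x}+O(\varpi e^{-cN/\eta})\Big]
=e^{N\Phi_\pm}\,l_1r_1\Big[1+x\frac{l_2}{l_1}-\tilde x\frac{r_2}{r_1}+O(\eta^2)\Big], \label{amp}
\end{equation}
with $x$ and $\tilde x$ taken at $\theta=0$. Together with Eq.~\eqref{Phi}, this proves Eq.~\eqref{lem1}.

For an equilibrium start, $l$ and $r$ are the same for both signs. The ratios $l_2/l_1$ and $r_2/r_1$ then differ between the signs by $O(\eta)$, so the last bracket of Eq.~\eqref{amp} differs by $O(\eta^2)$. Moreover, the identities preceding Eq.~\eqref{Y} give
\[
l_1r_1=\frac12\Big[1+\frac{\delta\delta_\pm+w^2}{kE_\pm}\Big]=\frac12\Big[1+\frac Ek\cos(\vartheta_\pm-\vartheta)\Big]=Y[1+O(\eta^2)].
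\]
Hence $\mathcal R_+-\mathcal R_-=O(N\eta^2)$. \hfill$\square$

\medskip
\noindent\textbf{Lemma 2.} \emph{If $\eta\le\eta_0$, then for real $s$ in the disk and real $y$ with $|y|\le\pi$,}
\begin{equation}
|Z_\pm(s+iy)|\le Z_\pm(s)\exp(CN-cNy^2/\eta). \label{lem2}
\end{equation}

\noindent\emph{Proof.} In Eq.~\eqref{master} at $s+iy$, substitute $p^{s+iy}=e^{g\sigma_z}\psi$, with $g$ evaluated at the real point $s$. The Hermitian part of the resulting generator is
\[
-k-\eps\dot g\,\sigma_z+\begin{pmatrix}\delta&w\zeta\\ w\bar\zeta&-\delta\end{pmatrix},\qquad
\zeta=1-h+he^{iy},\qquad h=\frac12\Big(\frac{b_\rR e^s}{b_s}+\frac{a_\rR e^{-s}}{a_s}\Big),
\]
where $\bar\zeta$ is the complex conjugate of $\zeta$. For $s\ge0$, we have $2h\ge b_\rR/b$ and $2(1-h)\ge a_\rL/a$. For $s\le0$, we have $2h\ge a_\rR/a$ and $2(1-h)\ge b_\rL/b$. Thus $1-|\zeta|^2=2h(1-h)(1-\cos y)\ge cy^2$, uniformly in $s$.

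The largest eigenvalue of the Hermitian part is at most
\[
-k+\eps|\dot g|+\sqrt{E^2-w^2(1-|\zeta|^2)}\le E-k+C\eps-c\varpi y^2 .
\]
This bounds $\eps\,\partial_\theta\ln\|\psi\|$, and so $|Z_+(s+iy)|\le C\varpi\exp[2\pi N\Lambda(s)/\eps+CN-cNy^2/\eta]$. Lemma 1 gives $Z_+(s)\ge\varpi\exp[2\pi N\Lambda(s)/\eps-CN]$, which proves the claim for $Z_+$. The same argument for the conjugate protocol at $-s$ proves it for $Z_-$. \hfill$\square$

\section{The saddle point method}

In this appendix, we prove Theorem 2. We take $s_c=s_J$ and decrease $\eta_0$ when necessary. By Cauchy's estimates, the bounds of Lemma 1 also hold for derivatives on a smaller disk. With Eq.~\eqref{convex}, they give $W(s_J)=O(\varpi^{-2})$.

Suppose first that $\eta>\eta_0$. By Theorem 1, $\ln[P(q)/P^*(-q)]=O(N)$. The explicit terms in Eqs.~\eqref{main1} and \eqref{main2} are $O(N+\eta)$. All of these are $O(N\eta^2)$, so the theorem holds in this range.

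Now let $\eta\le\eta_0$, and put $M=N/\eta$. Define $F$ and $H$ by
\[
\ln Z_\pm(s)-sq=M[F(s)\pm H(s)]+\ln\varpi-s_Jq .
\]
Lemma 1 gives
\begin{equation}
F=\frac{2\pi}\varpi[\Lambda(s)-(s-s_J)J]+\frac\eta{2N}\ln\frac{Y_+Y_-}{\varpi^2}+O(\eta^2),\qquad H=\frac1{2M}\ln\frac{Z_+}{Z_-}=O(\eta). \label{FH}
\end{equation}
For $-1\le t\le1$, the function $F_t=F+tH$ is $O(1)$ on the disk. By Eq.~\eqref{convex}, $F_t''\ge c$ on a fixed real interval around $s_J$. Since $F_t'(s_J)=O(\eta)$, there is a unique critical point $z_t=s_J+O(\eta)$ in that interval.

Because $q$ is an integer, we have exactly
\[
P(q)=\int_{-\pi}^\pi\frac{\dd y}{2\pi}\,Z_+(z_1+iy)\,e^{-(z_1+iy)q},
\]
and similarly for $P^*(-q)$, with $Z_-$ and $z_{-1}$. Choose a small constant $y_0$ such that $\mathrm{Re}\,F_t(z_t+iy)\le F_t(z_t)-cy^2$ for $|y|\le y_0$. By Lemma 2, the region $|y|>y_0$ makes a relative contribution $O(e^{-cM})$ if $\eta_0$ is small enough. In the remaining region, we rescale $y$ by $M^{-1/2}$ and expand. The odd terms integrate to zero, which leaves Laplace's expansion~\cite{Olver}
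\[
\int_{-y_0}^{y_0}\frac{\dd y}{2\pi}e^{MF_t(z_t+iy)}=\frac{e^{MF_t}}{\sqrt{2\pi MF_t''}}
\Big[1+\frac1M\Big(\frac{F_t''''}{8F_t''^2}-\frac{5F_t'''^2}{24F_t''^3}\Big)+O(M^{-2})\Big]_{s=z_t}.
\]
The remainder is uniform, because it depends only on the radius of the disk, the bound on $F_t$, and the lower bound on $F_t''$. The coefficients of $1/M$ at $t=\pm1$ differ by $O(\eta)$. Therefore
\begin{equation}
\ln\frac{P(q)}{P^*(-q)}=\Big[MF_t(z_t)-\frac12\ln F_t''(z_t)\Big]_{t=-1}^{t=1}+O(\eta^2). \label{ratio}
\end{equation}

Differentiating $F_t'(z_t)=0$ gives $\dd z_t/\dd t=-H'/F_t''=O(\eta)$ and $\dd^2z_t/\dd t^2=O(\eta^2)$. It follows that
\[
\frac{\dd}{\dd t}F_t(z_t)=H(z_t),\qquad \frac{\dd^2}{\dd t^2}H(z_t)=O(\eta^3),\qquad
\frac{\dd}{\dd t}\ln F_t''(z_t)=\Big(\frac{H'}{F_t''}\Big)'(z_t)=\Big(\frac{H'}{F''}\Big)'(z_0)+O(\eta^2).
\]
Integrating over $-1\le t\le1$, we reduce Eq.~\eqref{ratio} to
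\begin{equation}
\ln\frac{P(q)}{P^*(-q)}=2MH(z_0)-\Big(\frac{H'}{F''}\Big)'(z_0)+O(N\eta^2). \label{reduced}
\end{equation}

For a general start, the second term is $O(\eta)$. Equation \eqref{FH} gives $z_0-s_J=O(\eta/N+\eta^2)$ and $MH'=O(N)$. We may thus replace $z_0$ by $s_J$ in the first term at a cost of $O(\eta+N\eta^2)$. Lemma 1 then yields Eq.~\eqref{main1}.

For an equilibrium start, we have $H=\eta V+O(\eta^3)$, $F''=2\pi\Lambda''/\varpi+O(\eta)$, and
\[
z_0-s_J=-\frac{\eps}{2\pi N}\frac{(\ln Y)'}{\Lambda''}\Big|_{s_J}+O(\eta^2).
\]
Substituting these into Eq.~\eqref{reduced}, we obtain
\[
\ln\frac{P(q)}{P^*(-q)}=\Big\{2NV-\frac\eps{2\pi}\Big[\frac{2(\ln Y)'V'}{\Lambda''}+\Big(\frac{V'}{\Lambda''}\Big)'\Big]\Big\}_{s=s_J}+O(N\eta^2),
\]
which is Eq.~\eqref{main2}. \hfill$\square$

\section{The periodic initial state}

In this appendix, we show that, for a mirror symmetric protocol, the periodic state at $\theta=0$ differs from an equilibrium start by $O(\eps^2)$.

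Let $u=a/(2k)$ be the instantaneous stationary population of the upper level. The periodic population satisfies $\eps\dot p_1^{\rm per}=-2k(p_1^{\rm per}-u)$, so it lies between the extreme values of $u$. The periodic function $z=p_1^{\rm per}-u+\eps\dot u/(2k)$ obeys
\[
\eps\dot z=-2kz+\eps^2\,\partial_\theta\frac{\dot u}{2k}.
\]
Evaluating this equation at the extrema of $z$ gives $z=O(\eps^2)$. Mirror symmetry makes the two reservoirs identical at $\theta=0$. It also makes $u$ even, so that $\dot u(0)=0$. Hence $p_1^{\rm per}(0)=u(0)+O(\eps^2)$.

The probability $P(q)$ is linear in $p$ with nonnegative coefficients. Replacing the equilibrium start by the periodic state therefore changes $\ln P(q)$ by $O(\eps^2)$, uniformly in $q$ and $N$. For small $\eps$, the same holds for $\ln Z(s)$ on the disk of Lemma 1 around $s=0$. Indeed, $Z$ is linear in $r_+$, and the Floquet decomposition gives $|l_+^TU_+r|\le C\|l_+\|\,\|r\|\,|e^{N\Phi_+}|$ for every vector $r$.

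\end{document}
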